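# A short construction of a quasi-conical domain with pure point spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krejčiřík and Lotoreichik constructed a connected open set containing arbitrarily large balls whose Dirichlet Laplacian has a prescribed positive eigenvalue and no absolutely continuous spectrum. We obtain both properties from one short induction, which produces an injective compact operator commuting with the resolvent. No scattering theory, trace ideals or eigenvalue perturbation theory are needed. The same argument shows that the eigenfunctions are complete, which answers their question about the singular continuous spectrum.

## 1. Introduction

Let $d\ge2$. For an open set $U\subset\mathbb R^d$, let $H_U$ be the Dirichlet Laplacian, that is, the self-adjoint operator in $L^2(U)$ associated with the form $\|\nabla u\|^2$ on $H^1_0(U)$. The set $U$ is *quasi-conical* if it contains arbitrarily large balls. In that case $\sigma(H_U)=[0,\infty)$, so every eigenvalue is embedded.

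**Known results.** Rellich [6] showed that connected exterior domains have no positive eigenvalues. Krejčiřík and Lotoreichik [4, Theorem 1] proved the following.

1. For every $\lambda>0$ there is a connected quasi-conical open set $\Omega$ with $\lambda\in\sigma_{\rm p}(H_\Omega)$.
2. This set can be chosen so that also $\sigma_{\rm ac}(H_\Omega)=\varnothing$.

Their set is a tower of growing cubes joined by small windows. For the first statement they follow one simple eigenvalue and its eigenfunction as the windows are opened, using Mosco convergence and the domain perturbation theorems of Daners [1]. The second statement needs a separate argument, adapted from Hempel, Seco and Simon [2]. It uses Weyl asymptotics, trace-norm estimates for powers of resolvents, and the invariance of the absolutely continuous spectrum under trace-class perturbations.

I know of no other proof. The September 2026 lecture notes [3, §2.3] sketch the same construction. Whether the windows can be chosen so that the singular continuous spectrum is also empty is left open in [4, §5] and again in [3, Open Problem 1].

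**What is new.** We give a shorter and more elementary proof of a stronger statement.

> **Theorem.** For every $d\ge2$ and $\lambda>0$ there is a connected quasi-conical open set $\Omega\subset\mathbb R^d$ such that $\lambda\in\sigma_{\rm p}(H_\Omega)$ and $L^2(\Omega)$ has an orthonormal basis of eigenfunctions of $H_\Omega$. In particular,
> $$\sigma_{\rm ac}(H_\Omega)=\sigma_{\rm sc}(H_\Omega)=\varnothing .$$

This contains both parts of [4, Theorem 1]. Our set is a tower of the same kind, so it also answers the open question affirmatively.

The tower comes from [4]. So does the idea of choosing each new cube to avoid a resonance, which is applied there to a single eigenvalue. The new step is to follow no eigenfunction at all. Instead we construct one injective compact operator $K\ge0$ that commutes with $(H_\Omega+1)^{-1}$. Its eigenspaces are finite-dimensional and span $L^2(\Omega)$, so the theorem reduces to diagonalising Hermitian matrices.

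Besides elementary Hilbert space theory, the proof uses only these textbook facts:

- the spectral theorem for compact self-adjoint operators;
- the Weierstrass approximation and Tietze extension theorems;
- compactness of the inclusion $H^1_0(W)\to L^2(W)$ for bounded open $W$;
- for real $u\in H^1_0(W)$, the truncations $\max(-M,\min(u,M))$ lie in $H^1_0(W)$ and tend to $u$ in $H^1$ as $M\to\infty$.

## 2. Resolvents

All functions are extended by zero to $\mathbb R^d$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2=L^2(\mathbb R^d)$, and give $H^1$ the inner product $\langle u,v\rangle_1=\langle\nabla u,\nabla v\rangle+\langle u,v\rangle$. Put $Q_\delta(p)=p+(-\delta,\delta)^d$ and
$$R_U=(H_U+1)^{-1}\oplus0\quad\text{on}\quad L^2=L^2(U)\oplus L^2(\mathbb R^d\setminus U).$$
Then $0\le R_U\le1$. If $U$ and $V$ are disjoint open sets, then $H_{U\cup V}=H_U\oplus H_V$, and therefore
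$$g(R_{U\cup V})=g(R_U)+g(R_V)\qquad\text{for } g\in C[0,1]\text{ with }g(0)=0. \tag{1}$$

By definition, $R_Uf$ is the unique $u\in H^1_0(U)$ with $\langle u,v\rangle_1=\langle f,v\rangle$ for all $v\in H^1_0(U)$. Hence, for any open $W\supset U$,
$$R_U=JP_UJ^*, \tag{2}$$
where $J:H^1_0(W)\to L^2$ is the inclusion and $P_U$ is the orthogonal projection of $H^1_0(W)$ onto $H^1_0(U)$. In particular, $R_U$ is compact when $U$ is bounded.

The next lemma is classical (compare [1, 5]). Formula (2) gives it a short direct proof.

**Lemma.**

(a) *If open sets $U_1\subset U_2\subset\cdots$ have union $U$, then $R_{U_n}\to R_U$ strongly.*

(b) *Let $U$ be bounded and open, let $p\in\mathbb R^d$, and put $U_\delta=U\cup Q_\delta(p)$. Then for every $g\in C[0,1]$,*
$$\|g(R_{U_\delta})-g(R_U)\|\to0\qquad\text{as }\delta\downarrow0 .$$

*Proof.* (a) Take $W=U$ in (2). The subspaces $H^1_0(U_n)$ increase, and their union contains $C_c^\infty(U)$. So $P_{U_n}\to I$ strongly.

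(b) We first show that
$$\bigcap_{\delta>0}H^1_0(U_\delta)=H^1_0(U). \tag{3}$$
The inclusion $\supset$ is clear. Let $u$ belong to the left side. By taking real and imaginary parts and truncating, we may assume that $u$ is bounded.

Fix a smooth $\eta:\mathbb R^d\to[0,1]$ equal to $0$ on $Q_2(0)$ and to $1$ outside $Q_3(0)$. Put $\eta_\delta(x)=\eta((x-p)/\delta)$. Multiplication by $\eta_\delta$ is continuous on $H^1$ and maps $C_c^\infty(U_\delta)$ into $C_c^\infty(U)$. Thus $\eta_\delta u\in H^1_0(U)$. As $\delta\downarrow0$ we have $\eta_\delta u\to u$ in $L^2$, while
$$\|\nabla(\eta_\delta u)\|\le\|\nabla u\|+\delta^{(d-2)/2}\,\|u\|_\infty\|\nabla\eta\|$$
stays bounded because $d\ge2$. So $\eta_\delta u\to u$ weakly in $H^1$. Closed subspaces are weakly closed, so $u\in H^1_0(U)$. This proves (3).

Now take $W=U\cup Q_1(p)$ in (2). The subspaces $H^1_0(U_\delta)$ decrease as $\delta\downarrow0$, so (3) gives $P_{U_\delta}\to P_U$ strongly. Since $J^*$ is compact, $(P_{U_\delta}-P_U)J^*\to0$ in norm, and hence $R_{U_\delta}\to R_U$ in norm. The claim follows for polynomials $g$, and then for all continuous $g$ by uniform approximation. ∎

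## 3. Proof of the theorem

### The induction

We construct side lengths $a_n$, bounded connected open sets $\Omega_1\subset\Omega_2\subset\cdots$, and continuous functions $g_n:[0,1]\to[0,\infty)$ with $g_n(0)=0$. Write
$$s_n=a_1+\dots+a_n,\qquad p_n=(s_n,0,\dots,0),\qquad R_n=R_{\Omega_n},\qquad K_n=g_n(R_n).$$
The set $\Omega_n$ will lie in $\{x_1<s_n\}$ and have $p_n$ on its boundary. We will arrange that
$$K_{n+1}=K_n+2^{-n}R_n+E_n,\qquad\|E_n\|\le4^{-n}. \tag{4}$$

Start with $a_1=1$, $\Omega_1=(0,1)\times(-\frac12,\frac12)^{d-1}$ and $g_1=0$. Given stage $n$, make three choices.

**The cube.** The Dirichlet eigenvalues of
$$C=(s_n,s_n+a)\times(-a/2,a/2)^{d-1}$$
are $\pi^2|k|^2/a^2$, with $k\in\{1,2,\dots\}^d$. For all but countably many $a$, none of them is an eigenvalue of $H_{\Omega_n}$. Fix such a value $a=a_{n+1}\ge a_n+2$. Then $C$ is disjoint from $\Omega_n$. Since $R_n$ and $R_C$ are compact,
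$$\sigma(R_n)\cap\sigma(R_C)=\{0\}.$$

**The function.** Define
$$g_{n+1}(t)=\begin{cases}g_n(t)+2^{-n}t,&t\in\sigma(R_n),\\[2pt] 0,&t\in\sigma(R_C).\end{cases}$$
The two sets are closed, and both formulas give $0$ at their only common point. So $g_{n+1}$ is continuous on their union. Extend it to a continuous non-negative function on $[0,1]$. By (1),
$$g_{n+1}(R_{\Omega_n\cup C})=K_n+2^{-n}R_n. \tag{5}$$

**The window.** Put
$$\Omega_{n+1}=\Omega_n\cup C\cup Q_{\delta_n}(p_n).$$
By (5) and part (b) of the Lemma, (4) holds for all sufficiently small $\delta_n\in(0,\frac12)$. Fix such a $\delta_n$. The set $\Omega_{n+1}$ is connected, because $Q_{\delta_n}(p_n)$ meets both $\Omega_n$ and $C$. It lies in $\{x_1<s_{n+1}\}$ and has $p_{n+1}$ on its boundary. This completes the induction.

### The limit

The open set $\Omega=\bigcup_n\Omega_n$ is connected, and it is quasi-conical because $a_n\to\infty$. Let $R=R_\Omega$. By part (a) of the Lemma, $R_n\to R$ strongly.

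Each $K_n$ is compact and non-negative, because $R_n$ is compact, $g_n(0)=0$ and $g_n\ge0$. By (4), the $K_n$ converge in norm to the compact non-negative operator
$$K=\sum_{m\ge1}\bigl(2^{-m}R_m+E_m\bigr).$$
Taking strong limits in $K_nR_n=R_nK_n$ gives
$$KR=RK.$$
In particular, $K$ preserves $L^2(\Omega)$, which is the closure of the range of $R$.

We claim that $K$ is injective on $L^2(\Omega)$. Since $K_n$ and all the $R_m$ are non-negative, for every $n$ we have
$$K=K_n+\sum_{m\ge n}\bigl(2^{-m}R_m+E_m\bigr)\ \ge\ 2^{-n}R_n-2\cdot4^{-n}I .$$
If $f\in L^2(\Omega)$ and $Kf=0$, this gives
$$0\le\langle R_nf,f\rangle\le2^{1-n}\|f\|^2 .$$
Letting $n\to\infty$ yields $\langle(H_\Omega+1)^{-1}f,f\rangle=0$, so $f=0$.

By the spectral theorem for compact operators, $L^2(\Omega)$ is therefore an orthogonal sum of finite-dimensional eigenspaces of $K|_{L^2(\Omega)}$. Each of them is invariant under the self-adjoint operator $R$. Diagonalising $R$ on each one gives an orthonormal basis of $L^2(\Omega)$ consisting of eigenfunctions of $(H_\Omega+1)^{-1}$, and hence of $H_\Omega$. All spectral measures of $H_\Omega$ are thus purely atomic, so $\sigma_{\rm ac}(H_\Omega)=\sigma_{\rm sc}(H_\Omega)=\varnothing$.

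Finally, let $\psi$ be one of the basis functions. Its eigenvalue $\mu=\|\nabla\psi\|^2$ is positive, since $H^1(\mathbb R^d)$ contains no non-zero constant. For $t>0$, the operator $H_{t\Omega}$ is unitarily equivalent to $t^{-2}H_\Omega$. So the set $t\Omega$ with $t=\sqrt{\mu/\lambda}$ has all the required properties. ∎

## 4. Remarks

These remarks are not needed for the theorem. They refer to the tower before the final dilation.

**1. The eigenvalues are dense in $[0,\infty)$.** Since the eigenfunctions are complete, the eigenvalues are dense in $\sigma(H_\Omega)$. We recall the standard proof that this spectrum is $[0,\infty)$. Take balls $B(x_r,r)\subset\Omega$ with $r\to\infty$, a function $\varphi\in C_c^\infty(B(0,1))$ of norm one, and any $\xi\in\mathbb R^d$. The unit vectors
$$u_r(x)=r^{-d/2}\varphi\bigl((x-x_r)/r\bigr)e^{i\xi\cdot x}$$
satisfy $\|(H_\Omega-|\xi|^2)u_r\|=O(1/r)$.

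**2. The cubes can be fixed before any window is chosen.** Allow only rational $\delta_n$. Given $a_1,\dots,a_n$, there are then only countably many possible sets $\Omega_n$, and $a_{n+1}$ can be chosen to avoid resonance with all of them. On the resulting fixed tower, every rational sequence in which each $\delta_n$ is small enough in terms of its predecessors gives pure point spectrum. As in [4], the proof gives no explicit bound on the window sizes.

**3. An eigenfunction can be concentrated in the first cube,** as in [4, Remark 3.2]. Let $\psi_1$ be the normalised ground state of $\Omega_1$, and choose $g_1$ so that $K_1$ is the orthogonal projection onto $\psi_1$. Given $\varepsilon>0$, run the proof with $\varepsilon2^{-n}$ and $\varepsilon4^{-n}$ in place of $2^{-n}$ and $4^{-n}$. Then $K=\lim K_n$ satisfies $\|K-K_1\|\le2\varepsilon$. Some basis function $\psi$ has $K\psi=\|K\|\psi$, and for it
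$$|\langle\psi,\psi_1\rangle|^2=\langle K_1\psi,\psi\rangle\ge\|K\|-2\varepsilon\ge1-4\varepsilon .$$
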